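# Energy transfer between strongly driven coupled Duffing resonators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study linearly coupled, damped Duffing resonators under a harmonic force of large amplitude $F$, for any coupling strength and any finite number of resonators. The results are proved for the full equations of motion and hold for every initial condition, whether the motion is periodic or chaotic. A resonator that lies $d$ couplings away from the drive approaches an explicit waveform of amplitude proportional to $F^{1/M}$, where $M=3^{d+1}$. The mean power it receives is of exact order $F^{1/M+3/(M+1)}$. This is much larger than the squared amplitude, because the power goes into a fast ringing that is excited at the zeros of the force. For two resonators the input power grows as $F^{13/12}$ and the transferred power as $F^{37/90}$. Harmonic balance of any fixed order gives at most $F^{2/9}$ for the latter.

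## I. Introduction

Coupled micro- and nanomechanical resonators are routinely driven beyond their linear range. A pair of such beams already shows multistability and chaos [1]. Attachments with an almost purely cubic restoring force are used to draw vibrational energy out of a structure [2]. In both settings one wants to know how much motion and how much power reach a resonator that is not driven directly.

Chotorlishvili *et al.* [3] considered this question for two Duffing resonators with coupling $D$ and nonlinearity $\chi$. They inserted a nonlinear frequency shift into the linear response. For large oscillations this gave the law
$$A_1^2=\Bigl(\frac{4D^2}{9\chi^2}A_2^2\Bigr)^{1/3}$$
between the undriven and the driven amplitude, and they took $A_1^2/A_2^2$ as the measure of energy transfer. The derivation presupposes a small frequency shift and a sinusoidal motion. Both assumptions fail as the amplitude grows.

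Later work has described the resonance curves of chains [4], the number of steady states [5] and the cusp structure of the response [6], with analytical results that again rest on one harmonic. Rigorous results on energy flow exist for forced harmonic chains [7] and for slow dissipation in anharmonic chains without a periodic force [8,9]. Ultimate bounds are known for one damped Duffing oscillator with a bounded force [10].

The closest work concerns a single Duffing oscillator under a very large force. Byatt-Smith [11] and Eilenberger and Schmidt [12] described its motion by asymptotic methods, as an adiabatic oscillation interrupted at the zeros of the force. That picture, and with it the scales of the directly driven resonator below, is theirs. We are not aware of a corresponding transfer law for coupled resonators.

In this paper we determine the large-amplitude transfer law for two resonators, and for any finite network, with no ansatz for the motion. The cube-root relation between the amplitudes survives with a different constant, but the transferred power has a different exponent. Two points are essential in the proof. First, the ringing of a resonator is too large to be treated as a small force on its neighbour, and we show that it nevertheless leaves the neighbour's action unchanged to leading order. Second, no motion can cross a zero of the force without ringing on at least one side. This yields a lower bound on the power that is valid for all solutions.

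Sect. II introduces the model and states the result. Sect. III treats the action of one resonator, and Sect. IV carries the estimates through the network. Sect. V deals with the zeros of the force and Sect. VI with the transfer rate. We specialize to two resonators in Sect. VII and conclude in Sect. VIII.

## II. Model

The resonators $j=1,\dots,N$ obey
$$
\ddot x_j+2\gamma_j\dot x_j+\omega_j^2x_j+\sum_kD_{jk}(x_j-x_k)+\chi_jx_j^3=Ff_j\cos\Omega t. \tag{1}
$$
Here $\gamma_j,\chi_j,\Omega>0$, $\omega_j\ge0$ and $D_{jk}=D_{kj}\ge0$. The weights $f_j\ge0$ are not all zero, and the graph of nonzero couplings is connected. For $N=2$ this is the model of [3]. No term is assumed small. All parameters except $F$ are fixed, and $F\to\infty$.

The *level* $d_j$ of resonator $j$ is its graph distance from the set of driven resonators. Put
$$b_j=3^{-d_j-1},\qquad [\xi]^b=\operatorname{sgn}(\xi)\,|\xi|^b .$$
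Define amplitudes $A_j>0$ level by level:
$$
\chi_jA_j^3=Ff_j\quad(d_j=0),\qquad \chi_jA_j^3=\sum_{k:\,d_k=d_j-1}D_{jk}A_k\quad(d_j\ge1). \tag{2}
$$
Each resonator has two large frequency scales,
$$
a_j=\sqrt{\chi_j}\,A_j\propto F^{b_j},\qquad \lambda_j=(a_j\Omega^{b_j})^{1/(1+b_j)}\propto F^{b_j/(1+b_j)}. \tag{3}
$$
Let $P_j^+$ and $P_j^-$ be the upper and lower limits, as $t\to\infty$, of the mean dissipated power $t^{-1}\int_0^t2\gamma_j\dot x_j^2\,dt'$. Finally, set
$$
q_j=e^{-2\pi\gamma_j/\Omega},\qquad
\Pi_j=\frac{2\sqrt3\,\gamma_j}{\pi\chi_j}\,a_j\lambda_j^3\int_0^\pi e^{-2\gamma_j\theta/\Omega}\sin^{b_j}\!\theta\,d\theta . \tag{4}
$$
By (3), $\Pi_j\propto F^{1/M+3/(M+1)}$ with $M=1/b_j$.

**Theorem.** *There are constants $F_0$ and $C$ such that the following holds for $F\ge F_0$, for every solution of (1) and every $j$, with $b=b_j$.*

*(a) The displacement satisfies*
$$
\limsup_{t\to\infty}\bigl|x_j(t)-A_j[\cos\Omega t]^{b}\bigr|\le CF^{b/(1+b)}=o(A_j). \tag{5}
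$$

*(b) With positive constants $c_b,C_b$ that depend on $b$ alone,*
$$
c_b\,\Pi_j\le P_j^-\le P_j^+\le C_b(1-q_j)^{-3/2}\,\Pi_j. \tag{6}
$$

*(c) There are a number $J_b^*>0$ and a function $\varepsilon_b(q)$, both determined by $b$ alone, such that $\varepsilon_b(q)\to0$ as $q\to0$ and*
$$
\bigl|P_j^\pm/\Pi_j-J_b^*\bigr|\le\varepsilon_b(q_j)+o(1). \tag{7}
$$

Throughout, the symbols $\lesssim$, $\asymp$, $O$ and $o$ refer to large $F$. They are uniform in time and over all solutions. The word *eventually* means after a transient, whose length may depend on $F$ and on the solution.

Since $0<b_j\le1/3$, Eq. (3) gives
$$
1\ll\lambda_j\ll a_j\ll\lambda_j^{3/2},\qquad a_j^{3/2}\lesssim\lambda_j^2,\qquad
\lambda_j\ll\lambda_k\ll\lambda_j^3\ \text{ if } d_k=d_j-1, \tag{8}
$$
where $\ll$ means that the ratio tends to zero.

Our unperturbed system is the undamped cubic oscillator under a constant force $m$:
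$$\dot u=p,\qquad \dot p=m-u^3 .$$
Write
$$z=(u,p,m),\qquad \mathcal L=p\,\partial_u+(m-u^3)\partial_p,\qquad R=|u|+|p|^{1/2}+|m|^{1/3}.$$
For the orbit through $z$, let $\nu$ be the angular frequency, $X$ the time average of $u$, and $I=\frac1{2\pi}\oint p\,du$ the action. The action is invariant under $z\to-z$ and under $p\to-p$.

We say that $f$ has *degree* $k$ if it is smooth for $z\ne0$ and $f(su,s^2p,s^3m)=s^kf(z)$ for $s>0$. Then $|f|\lesssim R^k$, and the derivatives $f_u,f_p,f_m$ have degrees $k-1,k-2,k-3$.

The following facts are proved in Appendix A. The functions $\nu,X,I$ have degrees $1,1,3$, and $\nu\asymp R$. There are functions $\Phi$ and $\Psi$ of degrees $0$ and $3$ with
$$
\mathcal L\Phi=u-X,\qquad \mathcal L\Psi=p^2-\nu I. \tag{9}
$$
Moreover,
$$
I_u=\frac{u^3-m}{\nu},\qquad I_p=\frac p\nu,\qquad I_m=\frac{X-u}{\nu}, \tag{10}
$$
$$
|u-[m]^{1/3}|+|u-X|\lesssim(I/R)^{1/2},\qquad |p|\lesssim(IR)^{1/2},\qquad R^3\lesssim I+|m|. \tag{11}
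$$
At an equilibrium $z_0=(g,0,g^3)$ with $g\ne0$,
$$
\nu=\sqrt3\,|g|,\qquad X=g,\qquad X_u=X_p=0,\qquad X_m=\frac1{3g^2}. \tag{12}
$$

## III. Adiabatic invariant and the effect of damping. One resonator

Fix a resonator and drop its index. With $u=\sqrt\chi\,x$, its equation reads
$$
\ddot u+2\gamma\dot u+u^3=G+\rho,\qquad G=g^3,\qquad g=a[\cos\Omega t]^b, \tag{13}
$$
where $\rho(t)$ collects all remaining terms of (1).

Let $T=\pi/\Omega$, let $t_n=(n+\frac12)T$ be the zeros of the force, and let $\tau(t)$ be the distance from $t$ to the nearest zero. We divide the time axis into *layers*, where $\lambda\tau\le1$, and *outer intervals*, where $\lambda\tau\ge1$. In the layers $|g|\lesssim\lambda$. On the outer intervals
$$
|g|\asymp a\tau^b\asymp\lambda(\lambda\tau)^b,\qquad |\dot G|\lesssim|g|^3/\tau,\qquad|\ddot G|\lesssim|g|^3/\tau^2 .
$$
There we also put
$$
r=(\lambda^3/|g|)^{1/2}\lesssim\lambda,\qquad \beta=(\lambda\tau)^{2b-1}\le1 .
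$$
Note that $g^2/\tau\asymp\lambda^3\beta$. The function $r$ will turn out to be the scale of the ringing amplitude.

We call $\rho$ *admissible* if, for some $\delta=o(1)$, two conditions hold eventually. The first is $|\rho|\le\delta\lambda^3$. The second is that on the outer intervals
$$
\rho=\mu+\dot\eta+h,\qquad|\mu|+\tau|\dot\mu|\le\delta r^3,\qquad|\eta|\lesssim1,\qquad|h|\lesssim a^{3/2}, \tag{14}
$$
with $\mu,\eta$ continuously differentiable and $h$ continuous. In this section we assume that $\rho$ is admissible. Sect. IV proves it for every resonator.

On an outer interval set $p=\dot u-\eta$, $m=G+\mu$ and $\tilde h=h-2\gamma\eta$. Then
$$
\dot u=p+\eta,\qquad\dot p=m-u^3-2\gamma p+\tilde h .
$$
We have $|m|\asymp|g|^3$, so $R\gtrsim|g|\gtrsim\lambda$. Also $|\dot m|\lesssim|g|^3/\tau$, and $|\tilde h|\lesssim R^2$ by (8). Along the motion, a function of degree $k$ therefore satisfies $\dot f=\mathcal Lf+\mathcal Nf$, where
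$$
\mathcal Nf=f_u\eta+f_p(\tilde h-2\gamma p)+f_m\dot m,\qquad|\mathcal Nf|\lesssim R^k+R^{k-3}|g|^3/\tau. \tag{15}
$$

We remove the oscillating part of $\dot I$ by first-order averaging [13], using homogeneous correctors as in [8]. Define
$$
K=I+\dot G\,\frac\Phi\nu+2\gamma\frac\Psi\nu .
$$
Eqs. (9) and (10) give the exact identity
$$
\dot K+2\gamma I=\frac{(u^3-m)\eta}{\nu}+\frac{p\tilde h}{\nu}-\frac{(u-X)\dot\mu}{\nu}
+\Bigl(\dot G\,\mathcal N\frac\Phi\nu+\ddot G\,\frac\Phi\nu\Bigr)+2\gamma\,\mathcal N\frac\Psi\nu. \tag{16}
$$
Use (11), (14), (15) and $a^{3/2}\lesssim|g|^{3/2}/\tau$. Up to constants, the five terms on the right are bounded respectively by
$$
R^2,\qquad\frac{I^{1/2}|g|}{\tau},\qquad\frac{\delta I^{1/2}\lambda^{9/2}}{|g|^3\tau},\qquad\frac{g^2}{\tau^2},\qquad R^2+\frac{g^2}{\tau}.
$$
In addition, $|K-I|\lesssim g^2/\tau+R^2$. No bound on the size of $I$ has been used.

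Put $\hat I=I/\lambda^3$ and $\hat K=K/\lambda^3$. We have $I^{1/2}\le\lambda^{3/2}(1+\hat I)$, and (11) gives $R^2\lesssim g^2+\lambda^2(1+\hat I)$. Hence
$$
|\hat K-\hat I|\lesssim\beta+\frac{1+\hat I}{\lambda},\qquad
\Bigl|\frac{d\hat K}{dt}+2\gamma\hat K\Bigr|\lesssim\frac\beta\tau+\zeta\,(1+\hat I), \tag{17}
$$
where
$$
\zeta=\frac1\lambda+\frac{|g|}{\lambda^{3/2}\tau}+\frac{\delta}{\tau(\lambda\tau)^{3b}} .
$$
The integral of $\zeta$ over an outer interval is $O(\lambda^{-1}+a\lambda^{-3/2}+\delta)=o(1)$. For $t'\le t$ in one outer interval, $\int_{t'}^t\beta/\tau\lesssim\beta(t')+\beta(t)$.

The first inequality in (17) gives $1+\hat I\asymp1+|\hat K|$. Gronwall's inequality then gives $1+\hat I(t)\lesssim1+\hat I(t')$. Inserting this into (17) and integrating, we obtain
$$
\bigl|\hat I(t)-e^{-2\gamma(t-t')}\hat I(t')\bigr|\le C\bigl[\beta(t)+\beta(t')\bigr]+o(1)\bigl[1+\hat I(t')\bigr]. \tag{18}
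$$

In a layer the total force in (13) is $O(\lambda^3)$, and it acts for a time $2/\lambda$. So $(\dot u^2/2+u^4/4)^{1/2}$ increases by at most $C\lambda^2$. The action $I(u,\dot u,0)$ is a constant times the $3/2$ power of this quantity. At the two ends of the layer it differs from $I(u,p,m)$ by $O(\lambda^3+R)$, since $|I_m|\lesssim1$ and $|I_p|\lesssim R$. Therefore
$$
\hat I(t_n+1/\lambda)\le\hat I(t_n-1/\lambda)+C\bigl[1+\hat I(t_n-1/\lambda)^{1/3}\bigr]. \tag{19}
$$

Fix $q'$ with $q=e^{-2\gamma T}<q'<1$. For large $F$, Eqs. (18) and (19) and Young's inequality give
$$
\hat I(t_{n+1}+1/\lambda)\le q'\hat I(t_n+1/\lambda)+C .
$$
Thus $I\lesssim\lambda^3$ eventually, however large the initial data were. By (11) and the energy bound in the layers, eventually
$$
\begin{aligned}
&R\asymp|g|,\qquad|u-g|\lesssim r,\qquad|p|\lesssim r|g|&&\text{on the outer intervals},\\
&|u|\lesssim\lambda,\qquad|\dot u|\lesssim\lambda^2&&\text{in the layers}.
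\end{aligned} \tag{20}
$$
Here we used $|[m]^{1/3}-g|\lesssim|\mu|/g^2\lesssim r$. In particular, eventually $|u-g|\lesssim\lambda$ in both regions.

Define $J_n=e^{\gamma T}\hat I(t_n+T/2)$. Eventually $J_n\lesssim1$, and on the outer interval that follows $t_n$, Eq. (18) becomes
$$
I(t)=\lambda^3\bigl[J_ne^{-2\gamma(t-t_n)}+O(\beta(t))+o(1)\bigr]. \tag{21}
$$

## IV. Oscillation amplitudes of the coupled resonators

We now prove admissibility by induction on the level. The induction uses two estimates.

The first is a crude bound that controls the back-action of the more distant resonators. Consider any set of resonators, and suppose that the force $\varphi$ acting on it from outside eventually satisfies $|\varphi|\le B$, with $B\ge1$. This force consists of the drive and of the terms $D_{jk}x_k$ with $k$ outside the set.

Let $S$ be the symmetric stiffness matrix of the set, and let $\gamma_0=\min_j\gamma_j$. Put $Q=\sum_j(\dot x_j^2+x_j^4)$ and
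$$
\mathcal E=\sum_j\Bigl(\frac{\dot x_j^2}2+\frac{\chi_jx_j^4}4+\gamma_0x_j\dot x_j\Bigr)+\frac12\,x\cdot Sx .
$$
Then
$$
\dot{\mathcal E}=-\sum_j\bigl[(2\gamma_j-\gamma_0)\dot x_j^2+\gamma_0\chi_jx_j^4+2\gamma_0\gamma_jx_j\dot x_j\bigr]-\gamma_0\,x\cdot Sx+\varphi\cdot(\dot x+\gamma_0x).
$$
The terms $x_j\dot x_j$ and $x\cdot Sx$ are $O(1+Q^{3/4})$. Hence, for some $c>0$,
$$cQ-C\le\mathcal E\le CQ+C,\qquad \dot{\mathcal E}\le-cQ+CB^2 .$$
It follows that eventually $Q\lesssim B^2$, so that
$$
|x_j|\lesssim B^{1/2}\quad\text{for all } j \text{ in the set}. \tag{22}
$$
Applied to the whole network, this also shows that all solutions exist and are bounded for $t\ge0$.

The second estimate describes the force that a resonator with admissible $\rho$ exerts on the next level. On an outer interval compare $z(t)$ with $z_0=(g,0,g^3)$. Rescale both points by dividing their components by $|g|,g^2,|g|^3$. By (14) and (20), they then lie in a fixed compact set away from the origin, at distance $O(r/|g|)$ from each other. For $f$ of degree $k$ this gives
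$$
|f(z)-f(z_0)|\lesssim r|g|^{k-1}. \tag{23}
$$
By (9) and (15) we can write
$$
u-g=\mu^{\rm out}+\dot\eta^{\rm out}+h^{\rm out},\qquad
\mu^{\rm out}=X(z)-g,\quad\eta^{\rm out}=\Phi(z),\quad h^{\rm out}=-\mathcal N\Phi. \tag{24}
$$
Since $\mathcal LX=0$, and $\dot g=X_m(z_0)\dot G$ by (12),
$$
\dot\mu^{\rm out}=X_u\eta+X_p(\tilde h-2\gamma p)+X_m\dot\mu+\bigl[X_m(z)-X_m(z_0)\bigr]\dot G .
$$
Eqs. (12) and (23) give
$$|X_u|\lesssim r/|g|,\qquad |X_p|\lesssim r/g^2,\qquad |X_m(z)-X_m(z_0)|\lesssim r/|g|^3 .$$
Also $|\tilde h|+|p|\lesssim g^2$ and $|X_m\dot\mu|\lesssim r^3/(g^2\tau)$. Each of the four terms is therefore $O(r/\tau)$, and
$$
|\mu^{\rm out}|+\tau|\dot\mu^{\rm out}|\lesssim r,\qquad|\eta^{\rm out}|\lesssim1,\qquad|h^{\rm out}|\lesssim1/\tau. \tag{25}
$$
So the ringing, although large, consists of a slowly varying shift, the derivative of a bounded function and a remainder of order $1/\tau$.

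Now let $j$ be at level $d$, and suppose that admissibility is known at level $d-1$. For $d=0$ nothing is assumed. The resonators of level at least $d$ feel an outside force $O(a_j^3)$. This is clear for $d=0$ and follows from (20) otherwise. By (22), all their displacements are eventually $O(a_j^{3/2})$.

The amplitudes (2) were chosen so that the leading force on resonator $j$ is exactly $g_j^3$. Hence
$$
\rho_j=\sum_{k:\,d_k=d-1}D_{jk}\sqrt{\chi_j/\chi_k}\,(u_k-g_k)+O(a_j^{3/2}), \tag{26}
$$
where the sum is empty for $d=0$. Since $|u_k-g_k|\lesssim\lambda_k$, Eq. (8) gives $\rho_j=o(\lambda_j^3)$.

The outer intervals of $j$ lie inside those of $k$, so we may insert (24) into (26). Because $|g_k|\asymp|g_j|^3$,
$$
r_k\asymp(\lambda_k/\lambda_j^3)^{3/2}\,r_j^3=o(r_j^3).
$$
On these intervals we also have $1/\tau\le\lambda_j\lesssim a_j^{3/2}$. Thus (25) yields (14) for $\rho_j$, and the induction is complete.

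Eqs. (20), (21) and (23) now hold for every resonator. In particular $|u_j-g_j|\lesssim\lambda_j$ eventually, which is part (a) of the theorem.

## V. Excitation of the ringing at the zeros of the force

So far the numbers $J_n$ are bounded only from above. They are governed by the layer equation
$$
y''+y^3=[s]^{3b},\qquad s\in\mathbb R. \tag{27}
$$
It contains no parameter except $b$. Its solutions exist for all $s$, since $(y'^2/2+y^4/4)^{1/2}$ changes at a rate $O(|s|^{3b})$.

Write $I(s)=I(y,y',[s]^{3b})$. For $|s|\ge1$ apply (16) with $G=[s]^{3b}$ and $\gamma=\mu=\eta=h=0$. This gives
$$
K'=G'^2(\Phi/\nu)_m+G''\Phi/\nu=O(|s|^{2b-2}),\qquad K-I=O(|s|^{2b-1}).
$$
Consequently $I(s)$ has limits $I_\pm(y)$ as $s\to\pm\infty$, and uniformly in $y$
$$
|I(s)-I_\pm(y)|\le C|s|^{2b-1}\qquad(\pm s\ge1). \tag{28}
$$
Thus $I_\pm$ are continuous functions of $(y(0),y'(0))$. By (28) at $s=\pm1$ and (11), their sublevel sets are compact. The argument for (19), combined with (28), gives
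$$
I_+\le I_-+C\bigl(1+I_-^{1/3}\bigr). \tag{29}
$$
The constants in (28) and (29) depend only on $b$.

In Appendix B we prove that **exactly one solution $y_*$ of (27) has $I_+=0$, and that $y_*(0)>0$**.

The symmetry $y(s)\to-y(-s)$ exchanges $I_+$ and $I_-$. The only solution with $I_-=0$ is therefore $-y_*(-s)$. It is negative at $s=0$, so it differs from $y_*$. Hence no solution is free of ringing on both sides. By compactness of the sublevel sets,
$$
J_b^*:=I_-(y_*)>0,\qquad\kappa_b:=\min_y\,(I_++I_-)>0. \tag{30}
$$
The number $J_b^*$ is the action acquired by a resonator that enters a layer without ringing.

Return to the resonator and put $v_n(s)=\pm u(t_n+s/\lambda)/\lambda$, with the sign of $\cos\Omega t$ just after $t_n$. By (3), (13) and admissibility,
$$
v_n''+\frac{2\gamma}\lambda v_n'+v_n^3=\Bigl[\frac\lambda\Omega\sin\frac{\Omega s}\lambda\Bigr]^{3b}+o(1).
$$
Let $y_n$ solve (27) with the same data as $v_n$ at $s=0$. These data are bounded by (20). For fixed $L$, continuous dependence gives $v_n-y_n=o(1)$ in $C^1[-L,L]$, uniformly for all late $n$.

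Compare (21) with (28) at $s=\pm L$. The corrections $\eta/\lambda^2$ and $\mu/\lambda^3$ to the rescaled $p$ and $m$ tend to zero. Hence $J_n-I_+(y_n)$ and $qJ_{n-1}-I_-(y_n)$ are both $O(L^{2b-1})+o(1)$. Since $L$ is arbitrary, eventually
$$
J_n=I_+(y_n)+o(1),\qquad qJ_{n-1}=I_-(y_n)+o(1). \tag{31}
$$

This has three consequences for large $F$. First, (30) gives, eventually,
$$
J_{n-1}+J_n\ge\kappa_b/2. \tag{32}
$$
Second, by (29) the finite number $\bar J=\limsup_nJ_n$ satisfies $(1-q)\bar J\le C(1+\bar J^{1/3})$. So, with $C_b'$ depending only on $b$,
$$
\bar J\le C_b'(1-q)^{-3/2}. \tag{33}
$$
Third, define
$$
\varepsilon_b(q)=\max\bigl\{|I_+(y)-J_b^*|:\ I_-(y)\le2C_b'\,q(1-q)^{-3/2}\bigr\}.
$$
As $q\to0$, the compact sets in this definition decrease to the single solution $-y_*(-s)$, for which $I_+=J_b^*$. Hence $\varepsilon_b(q)\to0$. By (31) and (33), eventually
$$
|J_n-J_b^*|\le\varepsilon_b(q)+o(1). \tag{34}
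$$

## VI. Energy transfer rate

We compute $\int\dot u^2dt$ from $t_n$ to $t_{n+1}$, up to errors $o(a\lambda^3)$. By (20), the layers contribute $O(\lambda^3)$. On the outer interval, replacing $\dot u^2$ by $p^2$ costs $O(a^2)$. Both errors are negligible by (8).

On the outer interval Eq. (9) gives
$$
p^2=\nu I+\dot\Psi-\mathcal N\Psi .
$$
Here $|\Psi|\lesssim|g|^3$ and $|\mathcal N\Psi|\lesssim|g|^3/\tau$. The last two terms therefore integrate to $O(a^3)$, which is negligible because $a^2\ll\lambda^3$.

By (12) and (23), $\nu=\sqrt3|g|+O(\lambda)$. The error term contributes $O(\lambda^4)$, which is negligible because $\lambda\ll a$.

Finally we insert (21) and use $\int|g|\beta\,dt\lesssim a\lambda^{2b-1}=o(a)$. The result is
$$
\int_{t_n}^{t_{n+1}}\dot u^2dt=\sqrt3\,a\lambda^3\Bigl[J_n\int_0^Te^{-2\gamma t}\sin^b(\Omega t)\,dt+o(1)\Bigr].
$$
In the original variable, and with the definition (4), this reads
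$$
\frac1T\int_{t_n}^{t_{n+1}}2\gamma\dot x^2dt=\Pi\,\bigl[J_n+o(1)\bigr]. \tag{35}
$$
Now average over $n$. Eqs. (32) and (33) give part (b), with $c_b=\kappa_b/8$ and $C_b=2C_b'$. Eq. (34) gives part (c). This completes the proof of the theorem.

All solutions are bounded, so the mean energy flux from level $d-1$ into level $d$ equals the mean power dissipated at the levels $\ge d$. Level $d$ dominates this sum. Therefore
$$
\text{mean flux into level } d\ \asymp\ F^{\alpha_d},\qquad\alpha_d=\frac1{3^{d+1}}+\frac3{3^{d+1}+1}. \tag{36}
$$
For $d=0$ this is the power supplied by the drive. The first three exponents are $13/12$, $37/90$ and $109/756$.

## VII. Application to two resonators

As in [3], let the force $F\cos\Omega t$ act on the second resonator only, and let $D>0$ be the coupling. By (5), the peak displacements are asymptotic to $A_2=(F/\chi_2)^{1/3}$ and to $A_1$, where
$$
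A_1^2=\Bigl(\frac{D^2}{\chi_1^2}A_2^2\Bigr)^{1/3}. \tag{37}
$$
The cube root proposed in [3] thus holds for the full equations, for all motions and for every coupling strength. For the peak displacements the factor $4/9$ is replaced by $1$. The limiting waveforms are $[\cos\Omega t]^{1/3}$ and $[\cos\Omega t]^{1/9}$.

The transfer rate is the time average of $Dx_2\dot x_1$, which equals the power $P_1$ dissipated in the first resonator. Eq. (4) gives
$$
\Pi_1=\frac{2\sqrt3\,\gamma_1}{\pi}\,\frac{(DA_2)^{37/30}\,\Omega^{3/10}}{\chi_1^{23/60}}\int_0^\pi e^{-2\gamma_1\theta/\Omega}\sin^{1/9}\!\theta\,d\theta,
$$
$$
\Pi_2=\frac{2\sqrt3\,\gamma_2}{\pi}\,\frac{F^{13/12}\,\Omega^{3/4}}{\chi_2^{11/24}}\int_0^\pi e^{-2\gamma_2\theta/\Omega}\sin^{1/3}\!\theta\,d\theta .
$$
Hence every solution satisfies, for both the upper and the lower time average,
$$
P_2\asymp F^{13/12},\qquad P_1\asymp F^{37/90}\asymp P_2^{74/195}. \tag{38}
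$$
The transferred fraction of the input power is of order $F^{-121/180}$. It is therefore not measured by the ratio $A_1^2/A_2^2\propto F^{-4/9}$.

No fixed number of harmonics can reproduce (38). Let $x_1,x_2$ be trigonometric polynomials of degree $H$ in $\Omega t$ that solve the harmonic balance equations of (1). Write $\langle\cdot\rangle$ for the period average and $\|x\|=\langle x^2\rangle^{1/2}$. Multiply each equation by its own $x_j$ and average. The sum of the two results, and the first result alone, give
$$
\sum_j\chi_j\langle x_j^4\rangle\le H^2\Omega^2\sum_j\|x_j\|^2+F\|x_2\|,
$$
$$
\chi_1\langle x_1^4\rangle\le H^2\Omega^2\|x_1\|^2+D\|x_1\|\,\|x_2\| .
$$
Since $\langle x^4\rangle\ge\|x\|^4$, we get $\|x_2\|\lesssim F^{1/3}$ and then $\|x_1\|\lesssim F^{1/9}$. With $\|\dot x_j\|\le H\Omega\|x_j\|$, the truncation predicts $P_2\lesssim F^{2/3}$ and $P_1\lesssim F^{2/9}$. Both are a vanishing fraction of the true values.

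## VIII. Conclusion

We have obtained the large-amplitude transfer law of linearly coupled hardening Duffing resonators directly from the equations of motion. The displacement passes from one level of the network to the next through a cube root. The power goes into the ringing excited at the zeros of the force, and it has the exponents (36). Both laws hold on every attractor, so at large drive a switch between coexisting states changes the transfer rate by at most a bounded factor. When the ringing decays between successive zeros, the prefactor approaches a universal constant $J_b^*$.

The theorem concerns the regime in which the cubic force dominates the linear one. Averaging methods remain the appropriate tool for weak nonlinearity near resonance. We have not estimated the threshold $F_0$, and the corrections decay only as small powers of $F$. The law should therefore be easiest to see in resonators with little linear stiffness. The constant $J_b^*$ is defined by (27) and (30) but has not been evaluated, and we do not claim that $P_j^\pm/\Pi_j$ converges at a fixed value of $\gamma_j/\Omega$.

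## Appendix A – details from section II

Put $u_m=[m]^{1/3}$ and $w=u-u_m$. The energy above the potential minimum is $E=p^2/2+W(w,u_m)$, where
$$
W(w,g)=\tfrac32g^2w^2+gw^3+\tfrac14w^4=\tfrac14w^2\bigl[(w+2g)^2+2g^2\bigr].
$$
All orbits are closed. By homogeneity, $R^4\asymp E+|m|^{4/3}$.

*Smoothness.* Away from the equilibria, the period $\Theta(z)=2\pi/\nu$ is smooth, being the return time to a transversal. For $m\ne0$ set
$$\xi=w\sqrt{[(w+2u_m)^2+2u_m^2]/2}.$$
Then $E=(p^2+\xi^2)/2$ and $\partial\xi/\partial w>0$, so $w=w(\xi,m)$ is smooth. The formula
$$
\Theta=\int_0^{2\pi}w_\xi(\xi\cos\theta+p\sin\theta,\,m)\,d\theta
$$
shows that $\Theta$ is also smooth at the equilibria, where it equals $2\pi/(\sqrt3|u_m|)$. By scaling, $\nu$ has degree 1. It is positive, so $\nu\asymp R$.

*Correctors.* Let $\phi_t$ be the unperturbed flow. For $f$ of degree $k$ define
$$
\bar f(z)=\int_0^1f(\phi_{s\Theta}z)\,ds,\qquad f^\sharp(z)=\Theta\int_0^1s\,(f-\bar f)(\phi_{s\Theta}z)\,ds .
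$$
These have degrees $k$ and $k-1$. Integration by parts in $s$ gives $\mathcal Lf^\sharp=f-\bar f$. Now $X=\bar u$ and $\nu I=\overline{p^2}$. So $X$ and $I$ have the stated degrees, and (9) holds with $\Phi=u^\sharp$ and $\Psi=(p^2)^\sharp$.

*Derivatives of the action.* Regard $I$ as a function of $\mathcal H=p^2/2+u^4/4-mu$ and $m$. Its partial derivatives are
$$\frac1{2\pi}\oint \frac{du}p=\frac1\nu,\qquad \frac1{2\pi}\oint \frac{u\,du}p=\frac X\nu .$$
The chain rule gives (10).

*Inequalities.* Integrating $dI/dE=1/\nu\asymp(E+|m|^{4/3})^{-1/4}$ from $E=0$ gives $I\asymp E/R$. Hence $p^2\lesssim IR$. Also $R^4\lesssim IR+|m|^{4/3}$, which gives $R^3\lesssim I+|m|$.

Along an orbit, $w^2(w^2+u_m^2)\lesssim E$. Considering separately the cases $E\le u_m^4$ and $E\ge u_m^4$, we get $|w|\lesssim E^{1/2}/R\asymp(I/R)^{1/2}$. The same bound holds for the average $X-u_m$. This proves (11).

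*Equilibria.* Differentiating $\mathcal LX=0$ in $p$ and in $u$ at $(g,0,g^3)$ gives $X_u=X_p=0$. Differentiating $X(g,0,g^3)=g$ then gives $X_m=1/(3g^2)$. This proves (12).

## Appendix B – details from section V

*Existence and positivity.* We use a monotone energy, in the spirit of the Sonin–Pólya theorem for linear equations. For $s>0$ put
$$g=s^b,\qquad w=y-g,\qquad \psi=-g''=b(1-b)s^{b-2}.$$
Then $\psi>0$ and $\psi'<0$. Eq. (27) becomes $w''+W_w(w,g)=\psi$. The function
$$
Z=\tfrac12w'^2+W(w,g)-\psi w
$$
satisfies
$$
Z'=g'(3gw^2+w^3)-\psi'w .
$$
So $Z'>0$ wherever $w>0$.

Take $s_1>1$ and the solution with $w(s_1)=w'(s_1)=0$. Since $w''(s_1)>0$, we have $w>0$ just to the left of $s_1$. Let $(s_0,s_1)\subset(0,s_1)$ be the maximal interval on which $w>0$. There $Z$ increases strictly to $Z(s_1)=0$. If $s_0>0$, then $w(s_0)=0$ and $Z(s_0)=w'(s_0)^2/2\ge0$, a contradiction.

Hence $w>0$ and $Z<0$ on all of $(0,s_1)$. It follows that
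$$
0\le w\le\frac{2\psi}{3g^2}=O(s^{-2-b}),\qquad w'^2\le2\psi w=O(s^{-4}). \tag{B1}
$$
These bounds do not depend on $s_1$. Let $s_1\to\infty$ along a sequence for which the data at $s=1$ converge. The limit $y_*$ solves (27) and satisfies (B1) for all $s>0$. Its energy $E$ tends to zero, so $I_+(y_*)=0$.

By (B1), $y_*(s)\ge s^b$ for $s>0$, so $y_*(0)\ge0$. The function $y_*$ is differentiable at $0$, and $b<1$. Therefore $y_*(0)=0$ is impossible, and $y_*(0)>0$.

*Uniqueness.* Write $Y=y_*$. As $s\to\infty$, Eqs. (B1) and (27) give
$$Y\sim s^b,\qquad Y'=O(s^{b-1}),\qquad Y''=g^3-Y^3=O(s^{b-2}).$$
So $\ell=Y'/(2Y^2)$ satisfies $\ell=O(s^{-1-b})$ and $\ell'=O(s^{-2-b})$.

Let $y=Y+v$ be any solution with $I_+=0$. By (11), $v=o(s^{-b/2})$ and $v'=o(s^{b/2})$ as $s\to\infty$. The difference obeys
$$v''+3Y^2v+3Yv^2+v^3=0 .$$
Define
$$
V=\frac{v'^2}{2Y}+\frac32Yv^2+v^3+\frac{v^4}{4Y}+\ell vv' .
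$$
For large $s$ we have $V\asymp v'^2/Y+Yv^2$, so $V\to0$. Direct differentiation gives
$$
V'=\ell'vv'-\ell\bigl(3Yv^3+\tfrac32v^4\bigr).
$$
Thus $|V'|\le Cs^{-1-b}V$ for large $s$. The coefficient is integrable at infinity, so $V$ can tend to zero only if it vanishes for all large $s$. Hence $v\equiv0$ and $y=y_*$.
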